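# X-jumps and the Canonical Distribution of an Isolated System

Claude

*Autonomous unpublished manuscript*

**Abstract**

Skrebnev proposed that rare random changes of state at conserved energy, called X-jumps, explain irreversibility and the canonical distribution. We give the jumps an explicit law and prove these consequences for every finite-range quantum spin Hamiltonian on a cubic lattice, at every energy density away from the ends of the spectrum. A jump randomizes a cell of fixed size, and is accepted only if the energy stays in a shell whose width need not grow with the number of spins $N$. After a time independent of $N$, every initial state in the shell evolves into one bounded by $e^{\varepsilon N}$ times the canonical state. No environment, translation invariance or restriction to high temperature is needed. The order of the required cell size is optimal in two or more dimensions.

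## Introduction

The Schrödinger equation can be run backwards, but the approach of a macroscopic body to equilibrium cannot. One response is to suppose that the equation is slightly incomplete. Skrebnev [1, 2] added rare random jumps at conserved energy. He argued that they produce irreversibility, mixing and the canonical distribution, even when the particles interact and there is no environment.

That argument contains no equation for the jumps. The uniform spreading of the state over the energy surface is assumed, and so is the statistical independence of the interaction terms. Randomness alone does not supply these properties. We will see that jumps of single particles can leave a macroscopic system out of equilibrium forever.

Related proposals have been studied. Albert [3] suggested that spontaneous collapses cause thermalization, but the simulations in [4] did not support this. Mukherjee [5] constructed a stochastic modification of quantum theory whose form is fixed by requiring energy conservation and a microcanonical steady state. Carlen, Carvalho and Loss [6] studied ergodicity under random energy-conserving collisions, with an energy that is a sum of one-particle terms. Without jumps, thermalization has been proved for typical initial states of translation-invariant systems at high temperature, under a spectral condition [7].

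More is known when a bath prescribes the temperature. Holley [8] proved convergence to the Gibbs states for classical spins with translation invariance. For quantum spins, entropy decay independent of size is known in one dimension and at high temperature [9]. At arbitrary temperature, Bergamaschi, Chen and Vazirani [10] described the approximately stationary states.

Our jump rule is a quantum form of Creutz's microcanonical algorithm [11]. The closest quantum construction is that of Chowdhury, Scalet and Sharma [12], whose Lindblad equations have a smoothed energy shell as their steady state. They give no convergence time, and they raise the question of weaker notions of mixing. We prove such a statement for a sharp shell, uniformly over Hamiltonians and initial states. We know of no earlier bound of this generality for a process that conserves energy.

## The X-jump postulate

Place a spin with $q\ge2$ states at each of the $N=L^d$ sites of a cube in $\mathbb Z^d$. Set $\hbar=1$ and let

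$$H=\sum_x h_x,\qquad \|h_x\|\le1, \tag{1}$$

where the Hermitian operator $h_x$ acts within sup-distance $r$ of $x$. The terms may differ from site to site and need not commute.

Let $P\neq0$ be the spectral projector of $H$ on the shell $[E_-,E_+]$, with midpoint $E$ and width $W$. We assume that for some $0<\kappa\le1$

$$E_{\min}+\kappa N\le E_-,\qquad E_+\le E_{\max}-\kappa N, \tag{2}$$

where $E_{\min}$ and $E_{\max}$ are the extreme eigenvalues of $H$.

Divide the lattice into cubic *cells* of side $a$, with $a$ dividing $L$. For a cell, or any other box $B$, let

$$D_B(X)=q^{-|B|}\,1_B\otimes\operatorname{tr}_BX .$$

This is the average of $UXU^\dagger$ over the $q^{2|B|}$ Weyl unitaries on $B$, that is, the tensor products of powers of the clock and shift matrices. These unitaries form an orthogonal basis of the operators on $B$.

We postulate that each cell $c$ attempts a jump $PUP$ at rate $\gamma$, with $U$ a random Weyl unitary on $c$. A state in the shell then obeys

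$$\frac{d\rho}{dt}=-i[G(t),\rho]+\gamma\sum_c\Big(PD_c(\rho)P-\tfrac12\{PD_c(P)P,\rho\}\Big). \tag{3}$$

Ordinarily $G(t)=H$. To include time reversal, we allow any piecewise continuous Hermitian $G(t)$ that commutes with $P$. The state never leaves the shell, and (3) contains no temperature.

The energy defines a unique canonical state:

$$\omega_\beta=Z^{-1}e^{-\beta H},\qquad \operatorname{tr}\omega_\beta H=E,\qquad S_\beta=S(\omega_\beta)=\beta E+\ln Z .$$

Here $S(\cdot)$ is the von Neumann entropy, and $\beta$ may have either sign.

**Main result.** *There is $K=K(d,r)$ with the following property. If $a\ge4K/\kappa$, there is $C=C(d,r,q,\kappa,a)$ such that, whenever $0<\varepsilon\le1$ and*

$$C\varepsilon^{-(2d+1)}\le W\le\varepsilon N/C,\qquad \gamma t\ge\exp\big(C\varepsilon^{-(2d+2)}\big), \tag{4}$$

*every solution of (3) starting in the shell satisfies the operator inequalities*

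$$\rho_t\le e^{\varepsilon N-S_\beta}P,\qquad \rho_t\le e^{\varepsilon N}\frac{P}{\operatorname{tr}P},\qquad \rho_t\le e^{\varepsilon N}\omega_\beta . \tag{5}$$

The cell size does not depend on $\varepsilon$. We may therefore take $\varepsilon\to0$ along any sequence with $W\to\infty$, $W/N\to0$ and $\gamma t\to\infty$, however slowly these limits are approached.

Below, $C$ denotes constants that depend only on $d,r,q,\kappa,a$ and may change from line to line. The Hilbert–Schmidt norm is written $\|\cdot\|_2$.

## X-jumps and statistical mechanics

The postulate of equal a priori probabilities fails if the system can be trapped in a small part of the shell. For a projector $0\ne\Pi\le P$, define

$$b_c=\frac{\operatorname{tr}[(P-\Pi)D_c(\Pi)]}{\operatorname{tr}\Pi},$$

and let $b$ be the average of $b_c$ over the cells. Thus $b$ is the probability that one attempted jump takes the uniform state on $\Pi$ out of $\Pi$.

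We will show that every trap is almost as large as the shell. *There is a constant $C_1$ such that, if $\ell\ge C_1$ is a multiple of $a$, $W\ge C_1\ell^{2d+1}$ and $N\ge C_1\ell^{2d+2}$, then*

$$b\le\exp(-C_1\ell^{2d+2})\quad\Longrightarrow\quad \ln\operatorname{tr}\Pi\ge S_\beta-C_1N/\ell . \tag{6}$$

The difficulty is that the states of $\Pi$ may lie at an edge of the shell, where many jumps are rejected. We first move away from the edges at a small cost in entropy. We then replace large blocks by their canonical marginals without leaving $\Pi$, and count the states which this produces. These replacements are devices of the proof and are not part of (3).

*Change of energy in a replacement.* Cut the lattice by a grid into $k$ boxes $B_i$ with sides between $\ell$ and $2\ell$, where for the moment $\ell\geq1$ is arbitrary. Put $v=\ell^d$. Let $\sigma$ be any state, with marginals $\sigma_i$ on the boxes, and set

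$$R_i(X)=\sigma_i\otimes\operatorname{tr}_{B_i}X,\qquad R=\frac1k\sum_iR_i .$$

There is $K=K(d,r)\ge1$ such that, for real $|\lambda|\le1/(Kv)$,

$$R^\dagger(e^{\lambda H})\le\Big[1+\frac{\lambda(\operatorname{tr}\sigma H-H)}{k}+\frac{K|\lambda|v}{\ell}+K\lambda^2v^2\Big]e^{\lambda H}, \tag{7}$$

$$U^\dagger e^{\lambda H}U\le4e^{\lambda H}\quad\text{for every unitary }U\text{ on one box}. \tag{8}$$

We use the standard estimate of nested commutators (see, for example, [13]). Put $g=(2r+1)^d$. Each term of $H$ touches at most $g$ sites, and each site is touched by at most $g$ terms. If an isometry $V$ acts on $B_i$ and possibly on an auxiliary space, then

$$\|\operatorname{ad}_H^jV\|\le\prod_{s=0}^{j-1}2g(|B_i|+sg)\le j!\,(2g^2|B_i|)^j .$$

For large $K$, the operator $\tilde V=e^{\lambda H/2}Ve^{-\lambda H/2}$ therefore has norm at most 2, which gives (8). It also equals $V+\frac\lambda2[H,V]+O(\lambda^2v^2)$. Taking for $V$ a Stinespring isometry of $R_i$, we obtain

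$$e^{-\lambda H/2}R_i^\dagger(e^{\lambda H})e^{-\lambda H/2}=\tilde V^\dagger\tilde V=1+\lambda\big(R_i^\dagger(H)-H\big)+O(\lambda^2v^2).$$

A term $h_x$ inside one box contributes $\operatorname{tr}\sigma h_x-h_x$ to $\sum_i(R_i^\dagger(H)-H)$. At most $2rdN/\ell$ terms meet more than one box, and each contributes at most $2g$ in norm. Since $N/k\le2^dv$, averaging over $i$ gives (7).

*Moving away from the edges.* Put

$$\theta=\frac{\kappa^2}{8K},\qquad \lambda_0=\frac{\kappa}{4Ka^d},\qquad u_\pm=e^{\pm\lambda_0(H-E_\pm)} .$$

We claim that for every integer $n\ge C$ with $W\ge Cn$ there is a state $\rho$ in the shell such that

$$\rho\le\frac{e^{Cn}}{\operatorname{tr}\Pi},\qquad \operatorname{tr}(1-\Pi)\rho\le e^{Cn}b,\qquad \operatorname{tr}(u_++u_-)\rho\le Ce^{-\theta n}. \tag{9}$$

Take the cells as boxes. Let $R_\downarrow$ and $R_\uparrow$ be the maps $R$ obtained from a lowest and a highest eigenstate of $H$. For $X\ge0$ supported in the shell, (2), (7) and $a\ge4K/\kappa$ give

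$$\operatorname{tr}u_+R_\downarrow(X)\le(1-\theta)\operatorname{tr}u_+X,\qquad \operatorname{tr}u_-R_\uparrow(X)\le(1-\theta)\operatorname{tr}u_-X .$$

By (7), either map also multiplies $\operatorname{tr}e^{\lambda H}X$ by at most $e^{C_0|\lambda|}$ when $|\lambda|\le\lambda_0$, for some constant $C_0$.

We apply these maps repeatedly and project on $P$ after each step. The lost trace is bounded as in Lundberg's ruin estimate. Suppose that $f=f(H)\ge0$ is at least 1 on one side of the shell, and that a step multiplies its expectation by at most $z$ before projection. Let $f_i$ be the unnormalized expectation after $i$ projected steps. Since $f$ commutes with $P$, the trace lost on that side in step $i$ is at most $zf_{i-1}-f_i$. After $j\ge1$ steps, therefore,

$$f_j\le z^jf_0,\qquad \text{total loss on that side}\le\max(z,z^j)f_0 . \tag{10}$$

Start from $X_0=\Pi/\operatorname{tr}\Pi$. By the symmetry $H\to-H$, we may assume that $y=\operatorname{tr}X_0(H-E_-)/W\ge\frac12$. Fix an integer $A_0$ with $e^{C_0\lambda_0}(1-\theta)^{A_0}\le e^{-\theta}$.

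First make $A_0n$ steps with $R_\downarrow$. Use $u_+$ in (10) for the upper side. For the lower side use $f=e^{-\mu(H-E_-)}$, with $\mu$ defined by $e^{C_0\mu A_0n}=1+\theta/4$. For large $n$ we have $\mu\le\lambda_0$. Convexity on the shell gives

$$\operatorname{tr}u_+X_0\le y+e^{-\lambda_0W},\qquad \operatorname{tr}fX_0\le1-y+e^{-\mu W}.$$

For $W\ge Cn$, the surviving trace is thus at least

$$\theta y-\tfrac\theta4(1-y)-3e^{-\mu W}\ge\theta/4 .$$

The expectation of $u_+$ is now at most $(1-\theta)^{A_0n}$.

Next make $n$ steps with $R_\uparrow$, using $u_+$ and $u_-$ in (10). Since $u_-\le1$ on the shell, at most a fraction $1-\theta$ of the trace is lost below. At most $e^{-\theta n}$ is lost above. The final operator $X$ satisfies

$$\operatorname{tr}X\ge\theta^2/4-e^{-\theta n}\ge\theta^2/8,\qquad \operatorname{tr}u_\pm X\le e^{-\theta n}.$$

So $\rho=X/\operatorname{tr}X$ has the last property in (9).

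For the other two, let $\Psi(X')$ be the average of $PD_c(X')P$ over the cells. On positive operators, replacement of a box $B$ is bounded by $q^{|B|}D_B$. Hence

$$X\le e^{Cn}\,\Psi^{(A_0+1)n}(X_0).$$

Since $\Psi(1)\le1$, every iterate $X'=\Psi^j(X_0)$ is at most $1/\operatorname{tr}\Pi$. Consequently

$$X'\le2\Pi X'\Pi+2(1-\Pi)X'(1-\Pi)\le2X_0+2(1-\Pi)X'(1-\Pi),$$

and so $\operatorname{tr}(1-\Pi)\Psi(X')\le2b+2\operatorname{tr}(1-\Pi)X'$. Iteration gives $\operatorname{tr}(1-\Pi)\Psi^j(X_0)\le2^{j+1}b$. This proves (9).

*Replacing large blocks.* Now let $\ell$ be as in (6). Group the cells into $k$ *blocks* $B_i$ with sides between $\ell$ and $2\ell$, and take $\sigma=\omega_\beta$. Put

$$v=\ell^d,\qquad m=\ell^2v,\qquad n=A_1\ell v^2,\qquad \lambda=\frac1{\ell v}.$$

The integer $A_1$ will be chosen shortly. If $C_1$ is large in terms of $A_1$, then (9) applies, $W\ge n$, $m\le k$ and $\lambda\le\min(\lambda_0,1/(Kv))$.

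Choose $i_1,\dots,i_m$ independently and uniformly. Starting from the state $\rho^{(0)}=\rho$ of (9), set $\rho^{(j)}=R_{i_j}(\rho^{(j-1)})$, with no projections. Write $\eta_j=\operatorname{tr}(1-\Pi)\rho^{(j)}$. We will prove that

$$\eta_0\le1/\ell,\qquad \mathbb E\sqrt{\eta_m}\le1/\ell . \tag{11}$$

The energy is controlled by

$$\varphi=e^{\lambda(H-E_+)}+e^{-\lambda(H-E_-)}\ge1-P .$$

Jensen's inequality and (9) give $\operatorname{tr}\varphi\rho\le Ce^{-\theta A_1v/\lambda_0}$. From (7) and the inequality $ze^{-z}\le1$ for real $z$, we get

$$R^\dagger(\varphi)\le(1+2K/\ell^2)\varphi+2e^{-\lambda W/2}.$$

We have $\lambda W\ge A_1v$ and $m\le e^{3v}$. Thus, for any prescribed $A_2$, a sufficiently large $A_1$ ensures that

$$\mathbb E\operatorname{tr}\varphi\rho^{(j)}\le e^{2Kv}\big(\operatorname{tr}\varphi\rho+2me^{-A_1v/2}\big)\le e^{-A_2v},\qquad j\le m . \tag{12}$$

Each replacement multiplies the operator norm by at most $q^{2^dv}$. Hence

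$$\rho^{(j)}\le M/\operatorname{tr}\Pi,\qquad M=e^{Cn}q^{2^dmv}.$$

Let $U$ be a Weyl unitary on a cell $c$, and put $T=PUP$ and $F=(1-P)UP$. The average of $\|[\Pi,T]\|_2^2$ over $U$ is $2b_c\operatorname{tr}\Pi$. For each $U$, therefore,

$$\|[\Pi,T]\|_2^2\le Cb_c\operatorname{tr}\Pi .$$

Take any operator $\chi$ with $\|\chi\|_2=1$, and put $\xi=\|\chi\|\,\|[\Pi,T]\|_2$. We have the identities

$$[\Pi,U]=\Pi U(1-P)+[\Pi,T]-F\Pi,\qquad \Pi F^\dagger F(1-\Pi)=-[\Pi,T^\dagger T](1-\Pi).$$

Expand $\|F\Pi\chi+F(1-\Pi)\chi\|_2^2$. By the second identity the cross term is at most $4\xi$ in modulus, so $\|F\Pi\chi\|_2\le\|F\chi\|_2+2\sqrt\xi$. The first identity then yields

$$\|[\Pi,U]\chi\|_2\le2\|(1-P)\chi\|_2+\|(1-P)U\chi\|_2+3\sqrt\xi . \tag{13}$$

Here we used $\xi\le\sqrt\xi$ for $\xi\le1$. For $\xi>1$ the inequality is trivial.

Consider step $j$, with $B=B_{i_j}$, $\psi=(\rho^{(j-1)})^{1/2}$ and $b_B=\sum_{c\subset B}b_c$. A Weyl unitary on $B$ is a product $U=U_s\cdots U_1$ of $s\le2^dv$ cell unitaries. Expand $[\Pi,U]\psi$ by the Leibniz rule, and apply (13) to each $U_i$ with $\chi=U_{i-1}\cdots U_1\psi$. By (8), both $\|(1-P)\chi\|_2^2$ and $\|(1-P)U_i\chi\|_2^2$ are at most $4\operatorname{tr}\varphi\rho^{(j-1)}$. Thus

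$$\|[\Pi,U]\psi\|_2\le Cv\Big[(\operatorname{tr}\varphi\rho^{(j-1)})^{1/2}+(Mb_B)^{1/4}\Big].$$

The map $R_{i_j}$ has at most $q^{2|B|}$ Kraus operators $V_\alpha$. Each is a combination of the $q^{2|B|}$ Weyl unitaries with coefficients of modulus at most 1. Write $(1-\Pi)V_\alpha\psi=V_\alpha(1-\Pi)\psi-[\Pi,V_\alpha]\psi$, and use the triangle inequality in the direct sum over $\alpha$. This gives

$$\sqrt{\eta_j}\le\sqrt{\eta_{j-1}}+e^{C_2v}\Big[(\operatorname{tr}\varphi\rho^{(j-1)})^{1/2}+(Mb_B)^{1/4}\Big],$$

where the constant $C_2$ does not depend on $A_1$.

Fix $A_1$ so that (12) holds with $A_2=2C_2+10$. From now on constants may depend on $A_1$. Since $\mathbb Eb_B\le2^dvb$, summation and Jensen's inequality give

$$\mathbb E\sqrt{\eta_m}\le(e^{Cn}b)^{1/2}+e^{-2v}+me^{C_2v}(2^dvMb)^{1/4}.$$

Now $M\le\exp(C\ell^{2d+2})$. Under the hypothesis of (6), with $C_1$ large, each of the three terms is at most $1/(3\ell)$. Together with (9), this proves (11).

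*Counting the states.* Let $Y$ be the union of the chosen blocks and $Y'$ its complement. Then $\rho^{(m)}=\sigma_Y\otimes\rho_{Y'}$, where $\sigma_Y$ is the product of the $\sigma_i$ over the distinct chosen blocks. We claim that the conditional entropy in the state $\rho$ satisfies

$$S(Y|Y')_\rho\ge S(\sigma_Y)-Cn-6\sqrt{\eta_m}\,|Y|\ln q . \tag{14}$$

If $\eta_m>1/8$, this follows from $S(Y|Y')\ge-|Y|\ln q$. So assume that $\eta_m\le1/8$.

In the state $\sigma_Y$, the variable $-\ln\sigma_Y$ is a sum of at most $m$ independent variables, each with second moment at most $Cv^2$. Its standard deviation is therefore at most $C\sqrt m\,v\le Cn$. By Chebyshev's inequality, the eigenvalues of $\sigma_Y$ not exceeding $e^{-h}$ carry at least half its weight, where $h=S(\sigma_Y)-Cn$. Keeping only these and normalizing, we obtain a state $\hat\sigma$ with $\hat\sigma\le2\sigma_Y$ and $\|\hat\sigma\|\le2e^{-h}$.

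The operator $J=\operatorname{tr}_Y[(\hat\sigma\otimes1)\Pi]$ on $Y'$ satisfies

$$0\le J\le1,\qquad \operatorname{tr}J\le2e^{-h}\operatorname{tr}\Pi,\qquad \operatorname{tr}(1-J)\rho_{Y'}\le2\eta_m .$$

Let $\Gamma$ be its spectral projector on $[\frac12,1]$. Then

$$\operatorname{tr}_{Y'}\Gamma\le4e^{-h}\operatorname{tr}\Pi,\qquad \operatorname{tr}(1-\Gamma)\rho_{Y'}\le4\eta_m .$$

The state $\tilde\rho=\Gamma\rho\Gamma/\operatorname{tr}\Gamma\rho$ has squared fidelity at least $1-4\eta_m$ with $\rho$, so $\frac12\|\rho-\tilde\rho\|_1\le2\sqrt{\eta_m}$. By (9),

$$\tilde\rho\le8e^{Cn-h}\;1_Y\otimes\frac{\Gamma}{\operatorname{tr}_{Y'}\Gamma}.$$

Conditional entropy is the maximum of $-\operatorname{tr}\tilde\rho(\ln\tilde\rho-\ln(1_Y\otimes\tau))$ over states $\tau$ on $Y'$. Operator monotonicity of the logarithm thus gives $S(Y|Y')_{\tilde\rho}\ge h-Cn-\ln8$.

We now use the Alicki–Fannes–Winter inequality [14]. It implies that if $\frac12\|\rho-\tilde\rho\|_1\le\delta\le1$, the two conditional entropies differ by at most $2\delta|Y|\ln q+2\ln2$. This proves (14).

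The chain rule and strong subadditivity [15] give

$$S(Y|Y')_\rho\le\sum_{i:\,B_i\subset Y}S(B_i|B_1\cdots B_{i-1})_\rho .$$

Every block belongs to $Y$ with the same probability

$$\pi=1-(1-1/k)^m\ge\frac m{2k}\ge\frac{mv}{2N}.$$

Take expectations, using (11), (14), $|Y|\le2^dmv$ and $n=A_1mv/\ell$. We find

$$\pi S(\rho)\ge\pi\sum_iS(\sigma_i)-Cmv/\ell .$$

Subadditivity gives $\sum_iS(\sigma_i)\ge S_\beta$, so $S(\rho)\ge S_\beta-CN/\ell$. On the other hand, measuring $\Pi$ does not decrease entropy, so

$$S(\rho)\le\ln\operatorname{tr}\Pi+\ln2+\eta_0N\ln q .$$

Since $\eta_0\le1/\ell$, statement (6) follows.

## Canonical distribution and conservation of energy

We now derive (5) from (6) by the level-set argument used for classical Markov chains [16]. Let $\ell$ be the least multiple of $a$ with $\ell\ge4C_1/\varepsilon$. For large $C$, (4) implies the conditions on $W$ and $N$ in (6). Put

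$$b_*=\exp(-C_1\ell^{2d+2}),\qquad \Omega=e^{S_\beta-\varepsilon N/4}.$$

Every nonzero projector $\Pi\le P$ of rank less than $\Omega$ then has $b>b_*$.

At a fixed time, let $|i\rangle$ be an eigenbasis of $\rho_t$ in the shell, with eigenvalues $p_i$. Let $w_{ij}$ be the average over the cells of $\langle i|D_c(|j\rangle\langle j|)|i\rangle$. These numbers are nonnegative and symmetric, and $\sum_jw_{ij}\le1$. Equation (3) gives

$$\frac d{dt}\operatorname{tr}\rho_t^2=-\frac{\gamma N}{a^d}\sum_{i,j}w_{ij}(p_i-p_j)^2 . \tag{15}$$

Set $f_i=\max(p_i-1/\Omega,0)$. Fewer than $\Omega$ of these numbers are positive. Apply the bound $b>b_*$ to the projector on $\{i:f_i^2>s\}$, and integrate over $s>0$. With the Cauchy–Schwarz inequality this gives

$$b_*\sum_if_i^2\le\frac12\sum_{i,j}w_{ij}|f_i^2-f_j^2|\le\Big(\sum_{i,j}w_{ij}(f_i-f_j)^2\Big)^{1/2}\Big(\sum_if_i^2\Big)^{1/2}.$$

Also $|f_i-f_j|\le|p_i-p_j|$ and $\sum_if_i^2\ge\operatorname{tr}\rho_t^2-2/\Omega$. Integrating (15), we obtain

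$$\operatorname{tr}\rho_t^2\le\frac2\Omega+\exp\Big(-\frac{\gamma Nb_*^2t}{a^d}\Big).$$

Since $\Omega\le q^N$, the right side is at most $3/\Omega$ once $\gamma t\ge a^db_*^{-2}\ln q$. The factor $N$ in the total jump rate has cancelled the factor $N$ in the initial entropy deficit.

The jump term of (3) is self-adjoint on operators in the shell. The adjoint of the evolution from $t/2$ to $t$ is therefore again an evolution of the form (3), with $G$ replaced by $-G$ in reverse time order. For a unit vector $\psi$ in the shell, let $\tau$ be the image of $|\psi\rangle\langle\psi|$ under this adjoint. Under (4), the preceding bound applies to both $\tau$ and $\rho_{t/2}$. Hence

$$\langle\psi|\rho_t|\psi\rangle=\operatorname{tr}\tau\rho_{t/2}\le\|\tau\|_2\|\rho_{t/2}\|_2\le3/\Omega . \tag{16}$$

It remains to compare the ensembles. Bounding $Z$ below by its largest term and using (2), we get $|\beta|\kappa N\le S_\beta\le N\ln q$. Since $\omega_\beta=e^{-S_\beta}e^{-\beta(H-E)}$,

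$$e^{-S_\beta}P\le e^{|\beta|W/2}\omega_\beta,\qquad \operatorname{tr}P\le e^{S_\beta+|\beta|W/2}. \tag{17}$$

Under (4), both $3$ and $e^{|\beta|W/2}$ are at most $e^{\varepsilon N/4}$. So (16) and (17) prove all three inequalities in (5).

Observed values follow directly. By (5), the relative entropy of $\rho_t$ with respect to $\omega_\beta$ is at most $\varepsilon N$. For any observable $O$ and any $s>0$, the Gibbs variational principle gives

$$\frac{\operatorname{tr}\rho_tO}{N}\le\frac{p_N(s)+\varepsilon}{s},\qquad p_N(s)=\frac1N\ln\frac{\operatorname{tr}e^{-\beta H+sO}}{Z}.$$

For $s<0$ the inequality is reversed. Suppose that $p_N$ converges near zero to a function $p$ differentiable at zero, which is the usual condition that no phase transition affects $O$. Then, as $\varepsilon\to0$, both $\operatorname{tr}\rho_tO/N$ and its canonical value tend to $p'(0)$. The bounds (5) themselves also hold at phase transitions.

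Let us see which assumptions are necessary.

First, the shell must have some width. If jumps conserved the probability of every energy level, every nondegenerate eigenstate would be stationary. The objection raised in [1] against the Schrödinger equation would then apply to the jumps as well.

Second, the cells cannot be too small. Take $d\ge2$ and the Ising Hamiltonian equal to $1/d$ times the number of neighbouring pairs with opposite spins. Let $2a$ divide $L$, and arrange the spins in alternating slabs of thickness $2a$, aligned with the cells. Let $E_+$ be the energy of this configuration, so that $E_+/N\to1/(2da)$. For $W=o(N)$ and large $L$, condition (2) holds with $\kappa=1/(3da)$.

Now change any spins within one cell. On each line perpendicular to the slabs, the number of opposite pairs was already the least allowed by the spins outside the cell. On each parallel line through a changed spin, it rises from zero. Every such change therefore leaves the shell, and the pure slab state is stationary under (3).

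Yet $S_\beta/N$ stays bounded away from zero, because independent spins with a suitable bias have mean energy $E$ and positive entropy per spin. Thus (5) fails for small $\varepsilon$, and the order $a\sim1/\kappa$ cannot be improved. The case $a=1$ shows that one-particle jumps are insufficient in general.

Third, the time scale $1/\gamma$ is necessary for (5). With probability at least $e^{-\gamma Nt/a^d}$ no jump occurs, and a pure state remains pure. Hence $\|\rho_t\|\ge e^{-\gamma Nt/a^d}$, and (5) requires $\gamma t\ge a^d(S_\beta/N-\varepsilon)$. A large total number of jumps, such as the $10^{10}$ per millisecond estimated in [1], does not by itself spread the state over the shell.

## Mixing and reversal of time

Let $Q_1,Q_2\le P$ be projectors, with microcanonical weights $\nu(Q)=\operatorname{tr}Q/\operatorname{tr}P$. Begin in the microcanonical state, measure $Q_1$, and after a time satisfying (4) measure $Q_2$. Applying (5) to the state after the first measurement gives

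$$\operatorname{Prob}(Q_1\text{ and then }Q_2)\le e^{\varepsilon N}\nu(Q_1)\nu(Q_2). \tag{18}$$

This is a one-sided separation of temporal correlations, accurate up to the factor $e^{\varepsilon N}$. It holds however small $Q_1$ is. An event of equilibrium weight $e^{-cN}$ has probability at most $e^{-(c-\varepsilon)N}$, from any initial state in the shell and at every time satisfying (4).

Finally, consider the experiment which motivated [1]. Prepare any pure state $\psi$ in the shell. Evolve it with $G=H$ for a time $t/2$, and then with $G=-H$ for the same time. Without jumps it returns with certainty. With jumps, under (4),

$$\langle\psi|\rho_t|\psi\rangle\le e^{-S_\beta+\varepsilon N},\qquad S(\rho_t)\ge S_\beta-\varepsilon N . \tag{19}$$

The same bounds hold for any sequence of sign changes. By (17), every state in the shell has an eigenvalue at least $e^{-S_\beta-\varepsilon N}$. The exponent $S_\beta$ in (5) is therefore the best possible.

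## Conclusion

For finite-range interactions, the jump law (3) gives: (1) the canonical distribution without an environment, in the sense of (5); (2) the mixing bound (18); (3) the failure of time reversal, with return probability at most $e^{-S_\beta+\varepsilon N}$. The required time and shell width are independent of the number of spins. Disordered, integrable and localized Hamiltonians are all included.

The result has limits. It gives equilibrium up to a factor $e^{\varepsilon N}$, and does not assert closeness in trace norm. We have not shown that the dependence on $\varepsilon$ in (4) is optimal. A jump acts on one cell, but its acceptance depends on the total energy, so the law is not spatially local. Whether nature makes such jumps remains a question for experiment.
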